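\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Qu}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Spheres and projective spaces on hyperbolic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real part of a non-singular hyperbolic variety of dimension $n\geq2$ is a disjoint union of $s$ spheres and $r$ real projective spaces. We prove that a pair $(s,r)\neq(0,0)$ occurs if and only if $r\leq1$ or $s\geq n+1$. For surfaces this settles the case left open by Kummer, Le Texier and Manzaroli.

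We show that the codimension of such a variety in its linear span is at most $s$, and we determine which pairs occur for surfaces in each projective space. For the varieties attaining the bound we give a topological criterion for hyperbolicity and a classification.
\end{abstract}
\maketitle

\section{Introduction}

Varieties in this paper are defined over $\R$ and are assumed to be non-singular, projective and geometrically irreducible. Morphisms and linear spaces are real unless we say otherwise. For a variety $X\subset\pp^N$ we write $n$ for the dimension, $c=N-n$ for the codimension and $d$ for the degree. We call $X$ \emph{non-degenerate} if no hyperplane contains it.

A morphism $f\colon X\to\pp^n$ is \emph{real-fibered} if $X(\R)$ is non-empty and equal to $f^{-1}(\pp^n(\R))$. By a theorem of Ahlfors \cite{Ahl}, a curve has such a morphism exactly when its real points disconnect its complex points. Shamovich and Vinnikov \cite{SV} introduced the corresponding notion for embedded varieties.

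\begin{Def}
A variety $X\subset\pp^N$ is \emph{hyperbolic} if there is a linear space $E$ of dimension $c-1$, disjoint from $X$, such that the projection $\pi_E\colon X\to\pp^n$ from $E$ is real-fibered.
\end{Def}

Hyperbolic hypersurfaces are the zero sets of hyperbolic polynomials, and their topology was described by Helton and Vinnikov \cite[Theorem 5.2]{HV}. The real part consists of $\lfloor d/2\rfloor$ nested spheres, together with one projective space if $d$ is odd. In arbitrary codimension, Kummer and Shamovich proved that $\pi_E$ is unramified at real points \cite[Theorem 2.19 and Corollary 2.20]{KSh}. Hence $X(\R)$ is a $d$-sheeted covering space of $\pp^n(\R)$. For $n\geq2$ it is therefore a disjoint union of $s$ spheres and $r$ real projective spaces, where
\[
d=2s+r.
\]
We call $(s,r)$ the \emph{type} of $X$.

Kummer, Le Texier and Manzaroli \cite{KLM} took up the question of which types occur. Hypersurfaces give all types with $r\leq1$. Two lemmas of Kummer and Shaw on curves \cite[Lemmas 2.16 and 2.17]{KS}, applied to a linear section, exclude the types with $s\leq1$ and $r\geq2$. In \cite{KLM} conic bundles are used to construct surfaces of all types with $s\geq3$, and the case of surfaces with $s=2$ and $r\geq2$ is left open. We answer the question in every dimension.

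\begin{Thm}\label{thm:types}
Let $n\geq2$ and $(s,r)\neq(0,0)$. There is a hyperbolic variety of dimension $n$ and type $(s,r)$ if and only if $r\leq1$ or $s\geq n+1$.
\end{Thm}

In particular, none of the open cases for surfaces occurs. The restriction comes from the embedding: by Proposition \ref{prop:bundle}, every non-empty finite union of spheres and projective spaces of dimension $n$ is the real part of some variety with a real-fibered morphism to $\pp^n$. Theorem \ref{thm:types} follows from a more precise statement which involves the codimension.

\begin{Thm}\label{thm:codim}
A non-degenerate hyperbolic variety of dimension $n\geq2$, codimension $c$ and type $(s,r)$ satisfies:
\begin{enumerate}[a)]
\item $c\leq s$, and in particular $d\geq2c$;
\item $r\leq1$ if $c\leq n$.
\end{enumerate}
Conversely, assume that $c\geq n+1$, or $c=1$, or $c=2$ and $n\leq3$. Then such a variety exists for every pair $(s,r)$ satisfying a) and b).
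\end{Thm}

For $n=2$ the converse covers all $c\geq1$, so it determines the types of hyperbolic surfaces in each projective space. The two restrictions have short proofs, based on the theorems of B\'ezout and Borsuk--Ulam. The main construction is a quadric bundle whose coefficients have interlacing roots.

We then turn to the case of equality in a). A non-degenerate hyperbolic variety of dimension at least two is called \emph{extremal} if $c=s\geq1$. As pointed out in \cite{KLM}, no topological criterion like that of Ahlfors is known in higher dimension. For extremal varieties there is one. We call a connected component of $X(\R)$ \emph{odd} if its class in $H_n(\pp^N(\R),\Z/2)$ is non-zero, and \emph{even} otherwise.

\begin{Thm}\label{thm:criterion}
Let $X\subset\pp^N$ be a non-degenerate variety of dimension $n\geq2$ whose real part consists of $s$ spheres and $r$ real projective spaces. Assume that $c\geq s$. Then $X$ is hyperbolic if and only if $d=2s+r$ and all $r$ projective spaces are odd.
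\end{Thm}

A criterion of this kind for del Pezzo surfaces was obtained in \cite[Theorem 1.7]{KLM}. The last theorem shows that three of the surfaces found there are exceptional among extremal varieties of all dimensions.

\begin{Thm}\label{thm:class}
An extremal hyperbolic variety $X$ is one of the following:
\begin{enumerate}[a)]
\item a quadric, a cubic hypersurface, or a complete intersection of two quadrics;
\item a quadric bundle, that is, a variety with a morphism to $\pp^1$ whose general fiber is a quadric in its linear span;
\item a del Pezzo surface of degree two embedded by $|-2K|$, the blow-up of such a surface at a point embedded by projecting from that point, or a del Pezzo surface of degree one embedded by $|-3K|$.
\end{enumerate}
The surfaces in c) have types $(4,0)$, $(3,1)$ and $(4,1)$.
\end{Thm}

The varieties in a) and b) occur by Section \ref{sec:constr}, and those in c) by \cite[Table 1]{KLM}. We prove the restrictions in Section \ref{sec:restr}, and Theorems \ref{thm:criterion} and \ref{thm:class} in Section \ref{sec:extremal}.

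\section{Restrictions on the type}\label{sec:restr}

We collect some facts that will be used throughout. A real $c$-plane meets every odd component of $X(\R)$. If it is transversal to $X$, then it meets each odd component in an odd number of points and each even component in an even number of points. Applying this to the fibers of $\pi_E$ shows that on a hyperbolic variety of dimension at least two the spheres are even and the projective spaces are odd.

If $E$ is any $(c-1)$-plane disjoint from $X$, then $\pi_E$ is finite and flat of degree $d$. Thus it is real-fibered as soon as every fiber over a real point contains $d$ distinct real points. A hyperbolic variety is also hyperbolic in its linear span.

\begin{Lem}\label{lem:general}
Let $X$ be non-degenerate with $n,c\geq1$. Let $Y_0,\ldots,Y_c$ be connected components of $X(\R)$, not necessarily distinct. Then there are points $P_i\in Y_i$ spanning a $c$-plane $\Lambda$ such that $\Lambda$ meets $X(\C)$ transversally in $d$ points, any $c+1$ of which are linearly independent.
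\end{Lem}

\begin{proof}
By Bertini's theorem and the general position theorem \cite[Chapter III, \S1]{ACGH}, all complex $c$-planes in a dense Zariski open subset $U$ of the Grassmannian meet $X(\C)$ in this way. The tuples in $X(\C)^{c+1}$ which span a member of $U$ form a Zariski open set. It is non-empty because $d\geq c+1$. Since $X$ is non-singular and geometrically irreducible, the product $Y_0\times\cdots\times Y_c$ is Zariski dense in $X(\C)^{c+1}$. Hence it contains such a tuple.
\end{proof}

The next argument is a parity count of the kind used by Huisman \cite{Hui} and Monnier \cite{Mon} for linear systems on real curves.

\begin{Prop}\label{prop:bound}
Let $X$ be a non-degenerate variety of positive dimension with $s$ even and $r$ odd components. If $d=2s+r$, then $c\leq s$.
\end{Prop}

\begin{proof}
Since $d\geq1$, the real part has a component $Y$. Suppose that $c+1\geq s+2$. Apply Lemma \ref{lem:general} to a list which contains each even component once and, in addition, at least two copies of $Y$. The resulting plane $\Lambda$ contains at least two points of each even component and at least one point of each odd component. If $Y$ is even, then $\Lambda$ contains at least three and hence at least four points of $Y$. If $Y$ is odd, then it contains at least two and hence at least three. In both cases $\Lambda\cap X$ has at least $2s+r+2>d$ points, which is a contradiction.
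\end{proof}

\begin{Lem}\label{lem:BU}
Let $X$ be hyperbolic of dimension $n\geq2$ and type $(s,r)$. If $r\geq2$, then $c\geq n+1$.
\end{Lem}

\begin{proof}
Choose coordinates $(x,y)\in\R^{n+1}\times\R^c$ in which $E$ is given by $x=0$. A component which is a projective space is mapped homeomorphically to $\pp^n(\R)$. It is therefore of the form $\{(x:u(x))\mid x\in S^n\}$ for a continuous map $u\colon S^n\to\R^c$ with $u(-x)=-u(x)$. The difference of the maps belonging to two such components is odd and has no zero. By the Borsuk--Ulam theorem this forces $c>n$.
\end{proof}

\begin{Ex}
A hyperbolic surface of type $(2,r)$ with $r\geq2$ would have codimension at least three in its span by Lemma \ref{lem:BU}, and at most two by Proposition \ref{prop:bound}. This disposes of the case left open in \cite{KLM}.
\end{Ex}

\section{Constructions}\label{sec:constr}

\subsection{Quadric bundles}
The varieties in this subsection are higher dimensional analogues of the conic bundles in \cite{KLM}. Fix $n\geq2$ and $(s,r)\neq(0,0)$. Write $\{1,\ldots,s\}$ as a disjoint union of possibly empty sets $A_0,\ldots,A_n$. Let $a_i=|A_i|$ and $\epsilon_i=i/(2n+2)$, and define
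\[
m_i(t)=\prod_{k\in A_i}(t-k),\qquad
f_i(t)=\prod_{k\in A_i}\Big((t-k)^2-\frac1{16}\Big)\prod_{k=1-r}^{0}(t-k-\epsilon_i).
\]
We regard $m_i$ and $f_i$ as binary forms of degrees $a_i$ and $2a_i+r$. Let $I_k$ be the open interval from $k-\frac12$ to $k+\frac12$. The following properties are immediate.
\begin{enumerate}[(i)]
\item The product $f_0\cdots f_n$ has only simple roots. They lie in $I_{1-r},\ldots,I_s$.
\item At a real point outside these intervals all $f_i$ have the same sign. This sign changes across $I_k$ for $1-r\leq k\leq0$, and it is positive for $t\geq\frac12$.
\item If $k\in A_i$, then $f_i(k)<0$, and $f_j>0$ on $I_k$ for all $j\neq i$.
\end{enumerate}

Let $P=\pp(\cO(a_0)\oplus\cdots\oplus\cO(a_n))$. This is the $\pp^n$-bundle over $\pp^1$ whose points are tuples $(t_0,t_1;z_0,\ldots,z_n)$ up to the rescaling $t_j\mapsto\lambda t_j$, $z_i\mapsto\mu\lambda^{-a_i}z_i$. Let $X\subset P$ be the hypersurface
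\begin{equation}\label{eq:bundle}
f_0(t)z_0^2+\cdots+f_n(t)z_n^2=0.
\end{equation}

\begin{Prop}\label{prop:bundle}
The hypersurface $X$ is a variety of dimension $n$, and $X(\R)$ consists of $s$ spheres and $r$ projective spaces. The map
\[
\pi\colon X\to\pp^n,\qquad (t;z)\mapsto(m_0(t)z_0:\cdots:m_n(t)z_n)
\]
is a real-fibered morphism. If all $A_i$ are non-empty, then $X$ embeds in $\pp^{n+s}$ as a non-degenerate hyperbolic variety.
\end{Prop}

\begin{proof}
At a singular point of $X(\C)$ we would have $f_i(t)z_i=0$ for all $i$. By (i), only one coordinate $z_i$ is then non-zero and $t$ is a simple root of $f_i$. But then the derivative of \eqref{eq:bundle} with respect to $t$ does not vanish. So $X$ is non-singular. The fibers of $X(\C)\to\pp^1(\C)$ are quadrics of positive dimension, so $X(\C)$ is connected.

If all $m_i(t)z_i$ vanish, then again only one $z_i$ is non-zero, and $t\in A_i$. By (iii) such a point is not on $X$. Hence $\pi$ is a morphism.

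For $x\in\R^{n+1}\smallsetminus\{0\}$ consider the polynomial
\[
F_x(t)=\sum_{i=0}^n x_i^2f_i(t)\prod_{j\neq i}m_j(t)^2 .
\]
It has degree $2s+r$ and leading coefficient $\sum x_i^2$. Assume first that all $x_i$ are non-zero. By (ii), it changes sign on $I_k$ for $1-r\leq k\leq0$. For $1\leq k\leq s$ it is positive at the ends of $I_k$, and it is negative at $k$ by (iii). This accounts for $2s+r$ real roots. By continuity, $F_x$ has only real roots for every real $x\neq0$. Since it never vanishes at the ends of the intervals, it has exactly one root in each $I_k$ with $1-r\leq k\leq0$.

Now let $(t;z)\in X(\C)$ be a point with real image. Scale $z$ so that the numbers $x_i=m_i(t)z_i$ are real. Multiplying \eqref{eq:bundle} by $\prod m_j(t)^2$ gives $F_x(t)=0$, so $t$ is real and finite. If no $m_i(t)$ vanishes, then $z$ is real. If $m_i(t)=0$, then $z_j$ is real for $j\neq i$, and \eqref{eq:bundle} together with (iii) gives $z_i^2\geq0$. Thus $\pi$ is real-fibered.

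By (ii), all real points of $X$ lie over $I_{1-r},\ldots,I_s$. For $k\leq0$ we have just seen that $\pi$ maps the part of $X(\R)$ over $I_k$ bijectively to $\pp^n(\R)$. This part is compact, so it is a projective space. For $k\in A_i$, the real points over $I_k$ have $z_i\neq0$. Setting $z_i=1$, they are given by
\[
\sum_{j\neq i}f_j(t)z_j^2=\Big(\frac1{16}-(t-k)^2\Big)h(t),
\]
where $h$ and the $f_j$ with $j\neq i$ are positive on $I_k$. After rescaling the $z_j$, this is the equation of a round sphere.

Finally, suppose that all $a_i$ are positive. Then the monomials $t_0^jt_1^{a_i-j}z_i$ embed $P$ in $\pp^{n+s}$ as a rational normal scroll. The forms $m_iz_i$ are linear combinations of these monomials without common zero on $X$. So $\pi$ is a linear projection whose center is disjoint from $X$. A general fiber of $X\to\pp^1$ spans the corresponding fiber of $P$, and hence $X$ is non-degenerate.
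\end{proof}

\begin{Lem}\label{lem:project}
Let $X\subset\pp^N$ be a non-degenerate hyperbolic variety with $N>2n+1$. Then $X$ is isomorphic to a non-degenerate hyperbolic variety in $\pp^{N-1}$.
\end{Lem}

\begin{proof}
The restriction of $\pi_E$ to the compact manifold $X(\R)$ is a local diffeomorphism with $d$ sheets. The same holds for every center $E'$ close to $E$, so $\pi_{E'}$ is real-fibered as well. The secant variety of $X$ has dimension at most $2n+1$. We can therefore choose $E'$ so that it contains a real point $O$ outside the secant variety. The projection from $O$ embeds $X$ in $\pp^{N-1}$, and $\pi_{E'}$ factors through it.
\end{proof}

\subsection{Codimension one and two}
For hypersurfaces the following proposition is well known. We include that case because the proof is the same.

\begin{Prop}\label{prop:small}
Assume that $c=1$ and $n\geq2$, or that $c=2$ and $n\in\{2,3\}$. Then for each $d\geq2c$ there is a non-degenerate hyperbolic variety of dimension $n$, codimension $c$ and degree $d$.
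\end{Prop}

\begin{proof}
We use coordinates $(x,y)$ if $c=1$ and $(x,y,z)$ if $c=2$, where $x=(x_0,\ldots,x_n)$. Let $E$ be given by $x=0$ and put $Q=x_0^2+\cdots+x_n^2$. For a finite set $A\subset\R$ with $A=-A$, the product
\[
p_A(y)=\prod_{a\in A}\big(y-a\sqrt Q\big)
\]
is a form of degree $|A|$ in $x$ and $y$. All sets below are symmetric in this sense. We define a subscheme $Z\subset\pp^{n+c}$ as follows.

If $c=1$, let $Z$ be given by $p_A(y)=0$ with $|A|=d$. If $c=2$ and $d$ is not prime, let $Z$ be given by $p_A(y)=p_B(z)=0$, where $|A|,|B|\geq2$ and $|A|\cdot|B|=d$.

If $c=2$ and $d\geq5$ is prime, write $d=3b+e$ with $e\in\{1,2\}$. Then $b+e$ is odd and at least three. In particular there are disjoint symmetric sets $B$ and $B'$ with $|B|=b$ and $|B'|=e$. Let $Z$ be given by the maximal minors of
\[
\begin{pmatrix} y&p_{B'}(z)&0\\ 0&y^2-Q&p_B(z)\end{pmatrix},
\quad\text{a matrix of forms of degrees}\quad
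\begin{pmatrix} 1&e&b+e-2\\ 3-e&2&b\end{pmatrix}.
\]
All six degrees are positive. The minors are $y(y^2-Q)$, $y\,p_B(z)$ and $p_B(z)p_{B'}(z)$. Over a real point $x$ with $Q(x)=1$ they define the reduced set $(\{0,\pm1\}\times B)\cup(\{0\}\times B')$, which has $d$ elements. At each of these points some entry of the matrix is non-zero, so two of the minors are local equations for $Z$.

In all three cases $Z(\C)$ is disjoint from $E(\C)$, and the fiber of $Z$ over each real point of $\pp^n$ consists of $d$ reduced real points. Let $X$ be obtained by a small general real perturbation of the equations or, in the last case, of the entries of the matrix. Then $X$ is still disjoint from $E$. By the implicit function theorem and the compactness of $\pp^n(\R)$, each real fiber of $X$ still contains $d$ distinct real points.

It remains to see that $X$ is a non-degenerate variety of degree $d$. This is clear for the complete intersections. The $2\times3$ matrices of rank at most one form a subset of codimension two, and its only singular point is the zero matrix, which has codimension $6>n+2$. So in the last case Bertini's theorem shows that $X$ is non-singular of codimension two. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, it is arithmetically Cohen--Macaulay, and hence connected. Its ideal has generators of degrees $3$, $b+1$, $b+e$ and relations of degrees $b+3$, $b+e+1$. Thus the ideal contains no linear form, and the degree of $X$ is
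\[
\tfrac12\big((b+3)^2+(b+e+1)^2-9-(b+1)^2-(b+e)^2\big)=3b+e=d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
Parts a) and b) are Proposition \ref{prop:bound} and Lemma \ref{lem:BU}. If $s\geq c\geq n+1$, then we can choose all $A_i$ non-empty in Proposition \ref{prop:bundle} and apply Lemma \ref{lem:project} $s-c$ times. In the other cases of the converse we have $c\leq n$ and $r\leq1$. We apply Proposition \ref{prop:small} with $d=2s+r\geq2c$. By Lemma \ref{lem:BU}, the real part of the resulting variety has at most one component which is a projective space. Its type is therefore determined by $d$ and equals $(s,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
If a hyperbolic variety has $r\geq2$, then Theorem \ref{thm:codim}, applied in its linear span, gives $s\geq c\geq n+1$. Conversely, the type $(0,1)$ is realized by $\pp^n$. The remaining types with $r\leq1$ occur with $c=1$, and the types with $s\geq n+1$ occur with $c=n+1$.
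\end{proof}

\section{Extremal varieties}\label{sec:extremal}

\subsection{The topological criterion}
To find a center of projection, we start with a linear space that meets each sphere once and move it off $X$ to the correct side. The verification is a mod two version of the linking number criterion of \cite[Proposition 2.12]{KS} and \cite[Section 4]{KLM}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We have already seen that the conditions are necessary. Assume that they hold. If $c=0$, then $X=\pp^n$, so let $c\geq1$. Let $X_1,\ldots,X_s$ be the spheres. They are simply connected, so their inclusions lift to maps $\iota_i\colon X_i\to S^N\subset\R^{N+1}$. In particular they are even, and Proposition \ref{prop:bound} gives $c=s$.

By Lemma \ref{lem:general} there is a real $c$-plane $\Lambda$ which meets every $X_i$ and which meets $X$ transversally in $d$ points in linearly general position. Since $d=2s+r$, it contains exactly two points $P_i,Q_i$ of each $X_i$. The points $P_1,\ldots,P_s$ span a hyperplane of $\Lambda$ which contains no other point of $X$. As these points are linearly independent, we can perturb an equation of this hyperplane so that it takes prescribed signs at the vectors $\iota_i(P_i)$. We obtain a linear form $\ell$ on $\Lambda$ which has no zero on $\Lambda\cap X$ and satisfies
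\[
\ell(\iota_i(P_i))\cdot\ell(\iota_i(Q_i))<0\qquad\text{for } i=1,\ldots,s.
\]
Let $E\subset\Lambda$ be the zero set of $\ell$. Choose linear forms $x=(x_0,\ldots,x_n)$ on $\R^{N+1}$ such that $x_1,\ldots,x_n$ define $\Lambda$ and $x_0$ restricts to $\ell$. Then $\pi_E$ lifts on $X_i$ to
\[
\phi_i=\frac{x\circ\iota_i}{\|x\circ\iota_i\|}\colon X_i\to S^n .
\]
The point $(1,0,\ldots,0)$ has exactly one preimage under $\phi_i$, and it is a regular value by transversality. So $\phi_i$ has odd degree and is surjective. For every $v\in S^n$, a preimage of $v$ and a preimage of $-v$ are two distinct points of $X_i$ in the same fiber of $\pi_E$. Every real fiber also meets each odd component. Hence it contains $2s+r=d$ distinct real points.
\end{proof}

\subsection{Linear sections}
From now on $X$ is an extremal hyperbolic variety of type $(s,r)$, and $H$ is its hyperplane class. Let $Y$ be the preimage under $\pi_E$ of a general real linear subspace of positive dimension. By Bertini's theorem, $Y$ is a variety. It has codimension $s$ in its span, since a reduced hyperplane section of a non-degenerate variety spans the hyperplane. It is hyperbolic, with $s$ even and $r$ odd components. Thus it is extremal if its dimension is at least two. We fix such sections $C\subset S$ of dimensions one and two, and write $g$ for the genus of $C$.

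The genus count in the next proof is modelled on that of \cite[Lemma 2.16]{KS}.

\begin{Lem}\label{lem:genus}
We have $g=s+r-1$, $H\cdot K_S=r-4$ and $p_g(S)=0$.
\end{Lem}

\begin{proof}
Harnack's inequality gives $g\geq s+r-1$. By Lemma \ref{lem:general}, some real hyperplane meets $C\subset\pp^{s+1}$ transversally in points in linearly general position, two on each even component and one on each odd component. Project $C$ from $s-1$ of these points, taken on distinct even components. The other $s+r+1$ points form the reduced preimage of a line, and they have distinct images. So the projection is birational onto a plane curve of degree $s+r+1$.

This line meets $s+r-1$ components of $C(\R)$ exactly once. Their images are non-contractible loops in $\pp^2(\R)$, so any two of them intersect. The genus formula yields
\[
g\leq\binom{s+r}{2}-\binom{s+r-1}{2}=s+r-1 .
\]
The value of $H\cdot K_S$ now follows from the adjunction formula.

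The parity of a component of $C(\R)$ depends only on the line bundle $\cO_C(H)$. So Proposition \ref{prop:bound} applies to the embedding of $C$ by the complete linear system and shows that $h^0(C,H)=s+2=d-g+1$. Hence $h^0(C,K_C-H)=0$. It follows that $K_S-kC$ has no sections on $C$ for any $k\geq0$. A section of $K_S$ thus vanishes to infinite order along $C$, and so it is zero.
\end{proof}

Write $b_*$ for the sum of the Betti numbers with coefficients in $\Z/2$. For a real surface $T$ we will use the inequalities
\[
b_*(T(\R))\leq b_*(T(\C))\qquad\text{and}\qquad\chi(T(\R))\leq h^{1,1}(T(\C))
\]
of Smith and Comessatti, see \cite{DK}. Note that $b_*(S(\R))=2s+3r$ and $\chi(S(\R))=d$. Let $q$ be the irregularity of $S$.

\begin{Lem}\label{lem:ruled}
The surface $S$ is birationally ruled over $\C$, and
\[
(K_S+H)^2=K_S^2+2s+3r-8\leq4-4q .
\]
\end{Lem}

\begin{proof}
Suppose that $S$ is not birationally ruled. Then $H\cdot K_S\geq0$, so $r\geq4$. Theorem \ref{thm:types} gives $s\geq3$, and thus $d\geq10$. The minimal model $S_0$ of $S$ is unique. It is therefore defined over $\R$, and $S$ is obtained from it by blowing up real points and pairs of conjugate points. These operations do not increase the Euler characteristic of the real part. Using Noether's formula and $p_g=0$ we get
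\[
10\leq d\leq\chi(S_0(\R))\leq h^{1,1}(S_0(\C))=10-8q-K_{S_0}^2\leq10 .
\]
So $(s,r)=(3,4)$, $q=0$ and $H\cdot K_S=0$. This means that $S$ is an Enriques surface. But then $b_*(S(\C))=16$ and $b_*(S(\R))=18$, contradicting Smith's inequality.

The homology of a birationally ruled surface has no torsion. By Noether's formula, $b_*(S(\C))=\chi(S(\C))+8q=12-4q-K_S^2$. The equality in the lemma follows from Lemma \ref{lem:genus}, and the inequality is Smith's.
\end{proof}

\begin{Lem}\label{lem:lines}
No real line contained in $X$ meets a sphere of $X(\R)$.
\end{Lem}

\begin{proof}
The real points of such a line would form a loop in the sphere which is not contractible in $\pp^N(\R)$.
\end{proof}

\subsection{The classification}
We use the following results of Sommese and Van de Ven \cite{SVdV} on a non-singular complex projective variety of dimension $n\geq2$ with a very ample class $H$.
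\begin{enumerate}[({A}1)]
\item If the sectional genus is positive and the variety is not a linear $\pp^{n-1}$-bundle over a curve, then $|K+(n-1)H|$ has no base points.
\item If in addition $n=2$ and $(K+H)^2>0$, then $|K+H|$ defines a birational morphism onto a non-singular surface, with four exceptions. One of them is a ruled surface over an elliptic curve. The other three are the polarized surfaces in part c) of Theorem \ref{thm:class}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If $g=0$, then the type is $(1,0)$ and $X$ is a quadric. Let $g\geq1$. Suppose that $X$ is a linear $\pp^{n-1}$-bundle over a curve after extending scalars to $\C$. The base has genus $g$, so the fibers are the maximal linear subspaces of $X$. The fiber through a real point is then real, which contradicts Lemma \ref{lem:lines} because $s\geq1$. Hence $D=K_X+(n-1)H$ is base point free by (A1). It restricts to $D_S=K_S+H$ on $S$.

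If $g=1$, then $D\cdot H^{n-1}=0$, so $D=0$. The type is $(1,1)$ or $(2,0)$. Thus $X$ is a del Pezzo variety of degree three or four. It is a cubic hypersurface or a complete intersection of two quadrics \cite[\S8]{Fuj}. From now on let $g\geq2$, so that $D_S\cdot H=2g-2>0$.

\smallskip
\emph{The case $D_S^2=0$.} Here $|D|$ maps $X$ onto a curve. The Stein factorization gives a real morphism $X\to B$ with connected fibers. A general fiber $F$ satisfies $-K_F=(n-1)H$, so it is a quadric by \cite{KO}. Since $B$ has real points, it remains to show that its genus is zero.

The restriction $S\to B$ is a conic bundle, and the genus of $B$ is $q$. Let $\delta$ be the number of its singular complex fibers, each of which has a single node. We have $K_S^2=8-8q-\delta$, and so $\delta=2s+3r-8q$ by Lemma \ref{lem:ruled}. On the other hand, each component of $S(\R)$ has finite fundamental group. Its map to a circle of $B(\R)$ therefore lifts to a real valued Morse function, whose critical points are nodes of fibers. There are at least two critical points on each sphere and at least three on each projective plane. So $\delta\geq2s+3r$, and $q=0$. This is case b).

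\smallskip
\emph{The case $D_S^2>0$.} Lemma \ref{lem:ruled} shows that $q=0$, that $S$ is rational over $\C$, and that $D_S^2\leq4$. By Riemann--Roch and Kodaira vanishing, $h^0(D_S)=g$. Suppose that $|D_S|$ defines a birational morphism onto a non-singular surface $S'\subset\pp^{g-1}$. This morphism is real, so $S'(\R)$ has as many components as $S(\R)$, namely $g+1$. This rules out $S'=\pp^2$. Hence $g\geq4$ and $b_*(S'(\R))\geq2(g+1)\geq10$. But a non-singular rational surface of degree at most four is a del Pezzo surface or a Hirzebruch surface, with $K^2\geq3$. So $b_*(S'(\C))=12-K_{S'}^2\leq9$, contradicting Smith's inequality.

By (A2), $S$ is one of the surfaces in c). Their invariants $(H^2,H\cdot K_S)$ are $(8,-4)$, $(7,-3)$ and $(9,-3)$. By Lemma \ref{lem:genus}, the types are $(4,0)$, $(3,1)$ and $(4,1)$.

It remains to show that $n=2$ in this case. Otherwise we may pass to a linear section and assume that $n=3$. For the third surface we have $H=-3(K_X+H)$ on $S$. By the Lefschetz hyperplane theorem the same relation holds on $X$. Then $H^3=9$ would be divisible by $27$.

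For the first two surfaces we have $g=3$ and $(K_X+H)\cdot H^2=r-4<0$. So no non-zero section of $D$ vanishes on $S$, and $h^0(D)\leq3$. As $D_S^2>0$, the system $|D|$ defines a surjective real morphism $X\to\pp^2$. A component $\Gamma$ of a general complex fiber is non-singular with trivial normal bundle, and
\[
2g(\Gamma)-2=K_X\cdot\Gamma=-2H\cdot\Gamma .
\]
Thus $\Gamma$ is a line. A general point of a sphere of $X(\R)$ lies on exactly one such line, which is therefore real. This contradicts Lemma \ref{lem:lines}.
\end{proof}

\begin{Rem}
Conditions a) and b) of Theorem \ref{thm:codim} are not sufficient in every codimension. Two fibers of a quadric bundle in $\pp^N$ are disjoint and have dimension $n-1$, so $N\geq2n-1$. Theorem \ref{thm:class} therefore implies that an extremal variety with $s\geq3$ has $n\leq s+1$. For instance, there is no non-degenerate hyperbolic variety of codimension three and type $(3,0)$ if $n\geq5$.
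\end{Rem}

\begin{Qu}
Which degrees occur for non-degenerate hyperbolic varieties with $2\leq c\leq n$? The first case not covered by Theorem \ref{thm:codim} is that of threefolds in $\pp^6$.
\end{Qu}

\end{document}
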